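\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\iu}{\mathrm i}
\newcommand{\ep}[1]{\mathrm e^{#1}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\vsmall}{\mathcal O(L^{-\infty})}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}

\title{A many-body index without local charge fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The index theorem of Bachmann, Bols, De Roeck and Fraas states that a local unitary transports an integer charge in an invariant, clustering pure state, provided the state has `local charge fluctuations'. We study when this proviso can be removed for states of sharp total charge. We first replace it by an inverse polynomial lower bound on a string order parameter, allowing mixed states. On a torus of length $L$ and cross-section $W$, exponential clustering then implies quantization if $W=\mathcal O(L\log L)$, and this range is optimal for mixed states. For cubic tori it means $d\le2$. For pure states in any dimension, decay of mutual information implies local charge fluctuations. The clustering assumed in the original theorem does not: in high dimension we construct a pure state of sharp charge which satisfies all its other hypotheses and in which half a charge is pumped.
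\end{abstract}

\maketitle

\section{Introduction}

Quantization of charge transport is usually derived from a spectral gap. Bachmann, Bols, De Roeck and Fraas \cite{BBDF} isolated two properties of the state that suffice: clustering and \emph{local charge fluctuations}. They verified the second one for gapped ground states, and they left open the problem of finding a general condition for it.

Later work on the index treats degenerate gapped ground states \cite{BBDF2} and pure states in infinite volume \cite{KS,BST,Drouot}. Related constraints that involve no Hamiltonian are known for one-dimensional point processes with bounded fluctuations \cite{AGL}, for short-range entangled states \cite{GW}, and for mixed states of spin chains with an area law for the mutual information \cite{LYE}. In this paper we ask whether clustering and charge symmetry of the state are enough by themselves.

\subsection{The index}

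Consider a torus of length $L$ in the $x_1$-direction, with $W$ sites in each transverse layer. It carries integer charges $Q_x$, a local unitary $U$ that conserves the total charge, and a $U$-invariant state $\omega$, pure or mixed. The index is the mean charge $\omega(T_-)$ that $U$ moves across the hyperplane $x_1=0$.

We assume that the total charge is sharp in $\omega$. Some condition of this kind is needed, since translating a product state can transport any real amount of charge. Our results are as follows.
\begin{enumerate}
\item[$1)$] The index of a clustering state is an integer as soon as the gauge transformation of a slab, dressed by arbitrary operators at its two ends, has an expectation of size at least $L^{-\kappa}$ (Theorem~\ref{thm:main}).
\item[$2)$] If $W=\mathcal O(L\log L)$, this bound follows from exponential clustering. If $W/(L\log L)\to\infty$, there is a finitely dependent mixed state with index $-1/2$ (Theorem~\ref{thm:threshold}).
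\item[$3)$] For any $W$, a pure state with decaying mutual information has local charge fluctuations. Clustering in the sense of \cite{BBDF} cannot replace this hypothesis (Theorem~\ref{thm:pure}).
\end{enumerate}
When $U$ is the translation, we obtain a Lieb-Schultz-Mattis theorem \cite{LSM} that mentions no Hamiltonian. A translation invariant state of sharp charge has an integer charge per layer if $d\le2$ and it clusters exponentially, or if it is pure and its mutual information decays.

\subsection{Examples}

Two examples, worked out in Section~\ref{sec:examples}, mark the limits of quantization.

\begin{ex}[A mixed state]
The charges are the divergence of a random flow, like the monopoles of compact lattice electrodynamics \cite{DT}. The pump changes the flux around the torus by $1/2$. If the cross-section is large, this change can be spread so thinly that the charges do not reveal it. A similar difference between two and three dimensions is known for the rigidity of point processes \cite{GL,PS}.
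\end{ex}

\begin{ex}[A pure state]
A local purification of the flow would display the flux in every slab, and so violate clustering. We hide the flux by a gauge theory on a disc that fills the $x_1$-circle, and we store the disc in the physical layers with a random tensor network \cite{Hayden}. The mechanism is quantum data hiding, whose relevance to clustering was stressed in \cite{BH,Hastings}.
\end{ex}

\section{The index theorem}

The results are stated in Section~\ref{sec:results} and discussed in Section~\ref{sec:comments}. Sections~\ref{sec:clustering} and~\ref{sec:mutual} verify the main hypothesis in two general cases.

\subsection{Preliminaries}

\subsubsection{Spatial setup}
Let $\Lambda=\bbZ_L\times\Lambda'$, where $L$ is even and large, and $\Lambda'$ is a discrete torus of fixed dimension $d-1\ge0$ with sides at least $3$. We assume that $W=|\Lambda'|$ is bounded by a power of $L$. The cubic torus $\bbZ_L^d$ has $W=L^{d-1}$.

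The \emph{slab} $[a,b)$ consists of the sites with $x_1\in[a,b)$ modulo $L$, and $\Gamma=[0,L/2)$. An operator is supported \emph{within $r$ of $a$} if it is supported in $\{|x_1-a|\le r\}$. As in \cite{BBDF}, the observables are those of a spin system, or the even observables of lattice fermions, with fixed on-site dimension. The charges $Q_x$ are self-adjoint on-site observables with integer spectrum and $\norm{Q_x}\le C$. We write $Q_X=\sum_{x\in X}Q_x$.

Constants $c,C$ do not depend on $L$. The symbol $\approx$ means equality up to $\vsmall$ in norm. Such errors are uniform in angles $\phi\in[0,2\pi]$ and in operators whose norms are bounded by a fixed power of $L$.

\subsubsection{States}
A state is $\omega=\Tr(\rho\,\cdot)$ for a density matrix $\rho$. It is \emph{exponentially clustering} if
\begin{equation}\label{eq:clustering}
|\omega(AB)-\omega(A)\omega(B)|\le C\norm A\norm B\,|X||Y|\,\ep{-c\,\dist(X,Y)}
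\end{equation}
for $A,B$ supported in $X,Y$. It is \emph{clustering in the $x_1$-direction} if \eqref{eq:clustering} holds with $\dist$ replaced by the distance $d_1$ between the projections of $X,Y$ on $\bbZ_L$. The latter is the notion used in \cite{BBDF}.

The state has \emph{local charge fluctuations} for $[a,b)$ if there are self-adjoint $K_a,K_b$ of norm at most $C|\Lambda|$, supported within $L/32$ of $a$ and $b$, such that
\begin{equation}\label{eq:lcf}
\var_\omega(Q_{[a,b)}-K_a-K_b)=\vsmall .
\end{equation}

\subsection{The index theorem}\label{sec:results}

We use the following assumptions.
\begin{enumerate}
\item[(i)] $U$ is \emph{almost local}: if $A$ is supported in $X$, then $U^*AU$ differs by $\norm A|X|\,\mathcal O(r^{-\infty})$ from an operator supported in the $r$-neighbourhood of $X$.
\item[(ii)] $U$ \emph{conserves charge}: $[U,Q_\Lambda]=0$.
\item[(iii)] The state is \emph{invariant}: $\norm{U\rho U^*-\rho}_1=\vsmall$.
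\item[(iv)] The total charge is \emph{sharp}: $\var_\omega(Q_\Lambda)=\vsmall$.
\item[(v)] $\omega(AB)\approx\omega(A)\omega(B)$ for $A,B$ supported in two slabs at distance at least $L/100$.
\item[(vi)] There is $\kappa<\infty$ with the following property. For every $\phi\in[0,2\pi]$ and for both slabs $[a,b)=[0,L/4)$ and $[a,b)=[L/2,3L/4)$, there are $A,B$ of norm at most $1$, supported within $L/32$ of $a$ and $b$, such that
\[
\bigl|\omega\bigl(AB\,\ep{\iu\phi Q_{[a,b)}}\bigr)\bigr|\ge L^{-\kappa}.
\]
\end{enumerate}
By (i) and (ii), there are self-adjoint $T_-,T_+$ of norm at most $C|\Lambda|$, supported within $L/8$ of $0$ and $L/2$, with
\begin{equation}\label{eq:T}
U^*Q_\Gamma U-Q_\Gamma\approx T_-+T_+,\qquad \ep{2\pi\iu(Q_\Gamma+T_-)}\approx1,
\end{equation}
see \cite[Sections 2.2 and 2.3.1]{BBDF}. We fix any such choice. The index is called \emph{quantized} if $\dist(\omega(T_-),\bbZ)=\vsmall$.

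\begin{thm}\label{thm:main}
Under Assumptions \emph{(i)--(vi)}, the index is quantized.
\end{thm}

The next theorem gives the exact range in which clustering suffices.

\begin{thm}\label{thm:threshold}
\emph{(a)} If $W=\mathcal O(L\log L)$, then \emph{(i)--(iv)} and exponential clustering imply that the index is quantized. In particular, this holds on $\bbZ_L^d$ for $d\le2$.

\emph{(b)} If $W/(L\log L)\to\infty$, there are a finite-depth circuit $U$ and a state $\omega$ satisfying \emph{(i)--(iv)}, with no correlations beyond distance $2$, such that $\omega(T_-)=-1/2$. On $\bbZ_L^d$ with $d\ge3$, there is also such an example which is exponentially clustering and satisfies \emph{(iii), (iv)} without error.
\end{thm}

The last theorem concerns pure states of spin systems. We write $\rho_X$ for the reduced density matrix on $X$.

\begin{thm}\label{thm:pure}
\emph{(a)} Let $\rho=|\Omega\rangle\langle\Omega|$ satisfy \emph{(iv)} and
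\begin{equation}\label{eq:mi}
\norm{\rho_{X\cup Y}-\rho_X\otimes\rho_Y}_1=\vsmall
\end{equation}
for all slabs $X,Y$ at distance at least $L/100$. Then $\Omega$ has local charge fluctuations for every slab of length between $L/4$ and $L/2$. The index is quantized for every $U$ satisfying \emph{(i)--(iii)}.

\emph{(b)} There is $\kappa_0$ such that the following holds if $W\ge L^{\kappa_0}$, in particular on $\bbZ_L^d$ with $d\ge\kappa_0+1$. There are a finite-depth circuit $U$ commuting with $Q_\Lambda$ and a unit vector $\Omega$, clustering in the $x_1$-direction, with
\[
Q_\Lambda\Omega=0,\qquad U\Omega=\Omega,\qquad \langle\Omega,T_-\Omega\rangle=-\tfrac12 .
\]
\end{thm}

By Pinsker's inequality, \eqref{eq:mi} holds if the mutual information of $X$ and $Y$ is $\vsmall$.

\subsection{Comments}\label{sec:comments}

\subsubsection{Comparison with local charge fluctuations}\label{sec:compare}
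Let $\overline Q=Q_{[a,b)}-K_a-K_b$, with $K_a,K_b$ self-adjoint and supported within $L/32$ of $a,b$. Then $\ep{\iu\phi\overline Q}=AB\,\ep{\iu\phi Q_{[a,b)}}$ with unitaries $A,B$ supported in the same two strips, and
\[
|\omega(\ep{\iu\phi\overline Q})|\ge1-2\pi^2\,\var_\omega(\overline Q).
\]
Hence (vi) holds as soon as the variance in \eqref{eq:lcf} is at most $1/40$ for the two slabs. A constant bound on the variance thus gives quantization up to $\vsmall$.

Theorem 2.1 of \cite{BBDF} assumes a pure state and a variance $\vsmall$. On the other hand, it uses only the slab $\Gamma$, it needs charge conservation only in the form \eqref{eq:T}, and it does not assume (iv). It is therefore not formally a special case of Theorem~\ref{thm:main}. The unique gapped ground states considered in \cite{BBDF} satisfy (iv), and \eqref{eq:lcf} for both of our slabs.

\subsubsection{What remains open}
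The state of Theorem~\ref{thm:pure}(b) satisfies every hypothesis of \cite[Theorem 2.1]{BBDF} except local charge fluctuations. So that hypothesis cannot be replaced by charge symmetry in general. We have not optimized $\kappa_0$, and we do not claim that this state clusters in the transverse directions. We do not know whether quantization can fail for a state that is both pure and exponentially clustering in all directions, when $W/(L\log L)\to\infty$.

\subsection{The case of exponential clustering}\label{sec:clustering}

We spread the ends of the gauge transformation over a macroscopic distance, as in the twist of \cite{LSM}. The expectation of the twist is bounded from below by an expansion of the type used by Heinrich \cite{Heinrich} for $1$-dependent random variables.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(a)]
Assumption (v) is clear, so by Theorem~\ref{thm:main} it suffices to check (vi). The $Q_x$ commute, and we regard them as random variables with the law given by $\omega$. By (iv), $Q_\Lambda$ equals a fixed integer outside an event of probability $\vsmall$.

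Let $m=\lceil C_1\log L\rceil$, $\ell=\lfloor L/(32m)\rfloor$ and $I_j=[a-j,b+j)$. Define
\[
Y_j=Q_{I_j}-\omega(Q_{I_j}),\qquad Z_k=\frac{\phi}{m\ell}\sum_{(k-1)\ell\le j<k\ell}Y_j\qquad(1\le k\le m).
\]
Then $\ep{\iu(Z_1+\dots+Z_m)}=AB\,\ep{\iu\phi Q_{[a,b)}}$, with unitaries $A,B$ supported as in (vi).

For $j\le j'$ we write $Q_{I_{j'}}=Q_\Lambda-Q_{\Lambda\setminus I_{j'}}$ and sum \eqref{eq:clustering} over pairs of sites. This gives
\[
|\omega(Y_jY_{j'})|\le CW\ep{-c(j'-j)}+\vsmall .
\]
Hence $\omega(Z_k^2)\le CW/(mL)$, and we fix $C_1$ so that $\omega(Z_k^2)\le10^{-2}$.

A function of $(Z_j)_{j<k}$ is supported in $I_{(k-1)\ell}$. Outside the exceptional event, a function of $(Z_j)_{j>k}$ agrees with a function of the charges outside $I_{k\ell}$. Since $\ell\ge cL/\log L$, the covariance of two such functions is $\vsmall$ whenever they are polynomially bounded.

Put $u_k=\ep{\iu Z_k}$, $v_k=u_k-1$, $z_k=\omega(u_1\cdots u_k)$ and $z_0=z_{-1}=1$. All the products below are polynomially bounded, because $m=\mathcal O(\log L)$. Separating even and odd indices by the Cauchy-Schwarz inequality, and then factorizing, we get
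\[
\omega(|v_j\cdots v_k|)\le10^{-(k-j+1)}+\vsmall .
\]
The identity $u_1\cdots u_{k-1}v_k=\sum_{j=1}^ku_1\cdots u_{j-2}\,v_j\cdots v_k$ gives
\[
z_k-z_{k-1}\approx\sum_{j=1}^kz_{j-2}\,\omega(v_j\cdots v_k).
\]
Suppose that $|z_j|\ge|z_{j-1}|/2$ for all $j<k$. Then $|z_{k-1}|\ge2^{-m}$, and for large $L$
\[
|z_k-z_{k-1}|\le|z_{k-1}|\sum_{i\ge1}5^{-i}+\vsmall\le\tfrac12|z_{k-1}| .
\]
By induction $|z_m|\ge2^{-m}$, which is (vi).
\end{proof}

\subsection{The case of decaying mutual information}\label{sec:mutual}

We use Uhlmann's theorem \cite{Uhlmann} in the following form. Suppose two density matrices are $\epsilon$-close in trace norm. Then any two purifications are mapped $\mathcal O(\sqrt\epsilon)$-close to each other by an isometry from the smaller purifying space to the larger. The argument is in the spirit of the construction of local charges from the split property in \cite{BDL}.

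\begin{proof}[Proof of Theorem~\ref{thm:pure}(a)]
Write $Q=Q_{[a,b)}$. Let $X_a$ be the set of sites within $L/64$ of $a$, and $Y_a$ the set of sites not within $L/32$ of $a$. By \eqref{eq:mi}, there is an isometry $V$, acting on the sites between $X_a$ and $Y_a$, with $V\Omega\approx\psi\otimes\psi'$. Here $\psi$ purifies $\rho_{X_a}$ and $\psi'$ purifies $\rho_{Y_a}$. The positive contraction $P_a=V^*(|\psi\rangle\langle\psi|\otimes1)V$ is supported within $L/32$ of $a$, and
\begin{equation}\label{eq:P}
P_aO\Omega\approx\Tr_{X_a}(\rho_{X_a}O)\,\Omega\qquad\text{for $O$ supported in }X_a\cup Y_a .
\end{equation}
In particular $P_a\Omega\approx\Omega$. We define $X_b$ and $P_b$ in the same way.

The complement of $X_a\cup X_b$ consists of a slab $S\subset[a,b)$ and a second slab $S'$. By (iv), $\rho_S$ is invariant under $\ep{\iu\phi Q_S}$ up to $\vsmall$ in trace norm. By \eqref{eq:mi}, so is $\rho_{S\cup S'}$. Uhlmann's theorem gives unitaries $V_\phi$ on $X_a\cup X_b$ with $\ep{\iu\phi Q_S}\Omega\approx V_\phi\Omega$.

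By discrete Fourier inversion, $Q_S$ is a linear combination of polynomially many $\ep{\iu\phi Q_S}$ with polynomially bounded coefficients. Hence $Q\Omega\approx K\Omega$ for a polynomially bounded $K$ supported in $X_a\cup X_b$. Two applications of \eqref{eq:P} show that $P_aP_bQ\Omega\approx\lambda\Omega$ for a number $\lambda$.

Each $Q_x$ commutes with at least one of $P_a,P_b$, so $(1-P_a)(1-P_b)Q\Omega\approx0$. Therefore
\[
Q\Omega\approx\lambda\Omega+(1-P_a)Q\Omega+(1-P_b)Q\Omega .
\]
Let $Q^{(a)}$ be the part of $Q$ within $L/32$ of $a$, and set
\[
K_a=(1-P_a)Q^{(a)}+Q^{(a)}(1-P_a).
\]
Then $K_a\Omega\approx(1-P_a)Q\Omega$. With the analogous $K_b$, we obtain $(Q-K_a-K_b)\Omega\approx\lambda\Omega$, which is \eqref{eq:lcf}.

Finally, \eqref{eq:mi} implies (v), and Section~\ref{sec:compare} gives (vi). So Theorem~\ref{thm:main} applies.
\end{proof}

\section{Examples}\label{sec:examples}

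Both examples use the same pump. Every site carries a neutral qubit and a charge $q\in\bbZ$ with $|q|\le2d+2$. Let $z_x=(x,0)$ for $x\in\bbZ_L$, and let $\beta_x\in\{0,1\}$ be the value of the qubit at $z_x$.

Gate $x$ does nothing if $\beta_x=0$. If $\beta_x=1$, it moves one unit of charge from $z_x$ to $z_{x-1}$. At the ends of the range of $q$, we complete this rule to a cyclic permutation of the states with given $q(z_{x-1})+q(z_x)$. The circuit $U$ applies the even gates, then the odd gates, and finally flips all $\beta_x$. It satisfies (i) and (ii). On configurations with $|q|\le2d$ it acts by
\begin{equation}\label{eq:pump}
q(z_x)\mapsto q(z_x)+\beta_{x+1}-\beta_x,\qquad\beta_x\mapsto1-\beta_x .
\end{equation}
Let $T_-$ and $T_+$ record the changes of $Q_\Gamma$ caused by the gates $0$ and $L/2$. They are local, diagonal and integer-valued, so \eqref{eq:T} holds exactly. On the above configurations, $T_-=-\beta_0$.

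\subsection{Example 1: A mixed state}

We prove Theorem~\ref{thm:threshold}(b).

A \emph{flow} $E$ is a real function on the positively oriented edges of $\Lambda$. Let $\mathcal Z$ be the compact group of flows modulo $1$ of the form $\sum_Pa_P\,\partial P$, where $P$ runs over the plaquettes and $a_P\in\bbR/\bbZ$. Independent uniform $a_P$ produce its Haar measure.

For $y\in\Lambda'$, let $\lambda_y$ be the unit flow along the line $\bbZ_L\times\{y\}$. Every real multiple of $\lambda_y-\lambda_0$ belongs to $\mathcal Z$ modulo $1$. For $\theta\in\bbZ_2$, let $\mu_\theta$ be the measure on real flows obtained from the Haar probability measure on the coset $\mathcal Z+\theta\lambda_0/2$ by summing over all lifts.

Choose $k=\lfloor(W-1)/(3L)\rfloor$ disjoint sets of $3L$ lines with $y\ne0$, and call them \emph{tubes}. Put $p_e(t)=\cos^2(\pi t/2)\,1_{[-1,1]}(t)$ if the edge $e$ lies on a line of a tube, and $p_e=1_{[0,1)}$ otherwise. In both cases $\sum_{n\in\bbZ}p_e(t+n)=1$. Hence
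\begin{equation}\label{eq:flow}
\prod_ep_e(E_e)\,\mu_\theta(\mathrm dE)
\end{equation}
is a probability measure: one draws a flow modulo $1$ and lifts its edges independently.

Let $q$ be the inflow of $E$ minus its outflow. Let $\beta_x=1$ if $E\ge1/2$ on the edge from $z_{x-1}$ to $z_x$, and $\beta_x=0$ otherwise. Set all other qubits to $0$. The charges are integers with $|q|\le2d$ and sum zero. We denote by $\rho_\theta$ the diagonal density matrix given by the law of $(q,\beta)$.

Sites at distance greater than $2$ share no plaquette, so $\rho_\theta$ has no correlations beyond that distance. Each $\beta_x$ is uniform, so the index is $-1/2$. Adding $1/2-\beta_x$ to the edge from $z_{x-1}$ to $z_x$, for all $x$, exchanges the two measures \eqref{eq:flow} and induces \eqref{eq:pump}. Thus $U\rho_\theta U^*=\rho_{\theta+1}$.

\begin{lemma}
$\norm{\rho_0-\rho_1}_1\le2^{1-k}$.
\end{lemma}

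\begin{proof}
Let $u_j$ be the average of the $\lambda_y$ in the $j$th tube, so that $|u_j|^2=1/3$ in Euclidean norm. Let $p_j$ be the product of the $p_e$ over that tube. Translation by $u_j/2$ maps $\mu_\theta$ to $\mu_{\theta+1}$ and leaves $(q,\beta)$ unchanged.

We translate by $\sum_{j\in S}u_j/2$ and sum over $S\subset\{1,\dots,k\}$ with signs $(-1)^{|S|}$. This shows that $2^{k-1}(\rho_0-\rho_1)$ is the image under $(q,\beta)$ of the signed measure
\[
\prod_{j=1}^k\bigl(p_j(E)-p_j(E+u_j/2)\bigr)\prod_{e\text{ in no tube}}p_e(E_e)\;\mu_0(\mathrm dE).
\]
The projection of $\mathcal Z$ on the tube edges is onto. Indeed, a strip of plaquettes joining a tube edge to the line $y=0$ has no other tube edge in its boundary. Integrating out the remaining edges therefore leaves Lebesgue measure on the tube edges. So the total variation is at most $\prod_j\norm{p_j-p_j(\cdot+u_j/2)}_{L^1}$. Each factor is bounded by
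\[
2\norm{\sqrt{p_j}-\sqrt{p_j}(\cdot+u_j/2)}_{L^2}\le\norm{u_j\cdot\nabla\sqrt{p_j}}_{L^2}=\tfrac\pi2|u_j|<1 .\qedhere
\]
\end{proof}

If $W/(L\log L)\to\infty$, then $2^{-k}=\vsmall$, and $\rho_0$ satisfies (iii). On $\bbZ_L^d$ with $d\ge3$ we have $k\ge cL$. The state $(\rho_0+\rho_1)/2$ is then exactly invariant, and its correlations beyond distance $2$ are at most $C\ep{-cL}$. This proves Theorem~\ref{thm:threshold}(b).

\subsection{Example 2: A pure state}

We prove Theorem~\ref{thm:pure}(b). Until the last step we work on the ring $\bbZ_L$ of layers, and we allow each layer polynomially many qubits.

\subsubsection{A chain of heights}
Let $R=L^8$ and $M=L^{10}$. Layer $x$ carries a height in $\bbZ_M$ and the bit $\beta_x$. Define the unit vector
\[
\psi\propto\sum_{\theta\in\bbZ_2}\ \sum_{n\in\{-R,\dots,R\}^L}\ep{-|n|^2/R}\,\bigl|n\bmod M,\ \beta=n+\theta\bmod2\bigr\rangle .
\]
It is invariant under flipping all bits.

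Let $G$ be the group of order $M^3$ generated by the shift $|n\rangle\mapsto|n+1\rangle$ and the clock $|n\rangle\mapsto\ep{2\pi\iu n/M}|n\rangle$ on $\ell^2(\bbZ_M)$. Let $\pi_I$ be its simultaneous action on the heights in $I\subset\bbZ_L$. For an interval $I$ with $|I|\le L-2$, let $I^+$ be $I$ together with its two neighbours $y,y'$.

\begin{lemma}\label{lem:heights}
Let $O$ act on the layers in $I$ and commute with $\pi_I(G)$. Let $O'=\sum_{k\in G}\pi_{I^+}(k)\otimes O'_k$, where the $O'_k$ act outside $I^+$. If $\norm O,\norm{O'}\le1$, then
\[
|\langle\psi,O'O\psi\rangle-\langle\psi,O'\psi\rangle\langle\psi,O\psi\rangle|\le\ep{-L^5}.
\]
\end{lemma}

\begin{proof}
Let $r=|I^+|$. For $n\in\bbZ^{I^+}$, let $n_\perp$ be $n$ minus its mean. For $S\in\bbZ$ and $\theta\in\bbZ_2$, put
\[
\chi_{S,\theta}=\sum_{\sum_xn_x=S,\ \max n-\min n\le2R}\ep{-|n_\perp|^2/R}\,|n\bmod M,\ n+\theta\bmod2\rangle .
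\]
This vector depends only on $(S\bmod rM,\theta)$. Different such labels give disjoint supports, and $\norm{\chi_{S,\theta}}\ge1/2$. Let $P$ be the projection on the span of these vectors.

The shift maps $\chi_{S,\theta}$ to $\chi_{S+r,\theta+1}$, and the clock multiplies it by a phase. So $[P,O']=0$. In the definition of $\psi$, replace the constraint on $I^+$ by $\max n-\min n\le2R$ and $|S|\le rR$. This adds at most $M^L$ terms of size at most $\ep{-R}$. Since $|n|^2=|n_\perp|^2+S^2/r$ on $I^+$, the result lies in the range of $P$. Hence $\norm{\psi-P\psi}\le\ep{-R/2}$. It therefore suffices to find $\lambda$ with
\begin{equation}\label{eq:POP}
\norm{POP-\lambda P}\le M^{CL}\ep{-cR/L^2}.
\end{equation}

Suppose that $O$ connects the term $n$ of $\chi_{S,\theta}$ to the term $n'$ of $\chi_{S',\theta'}$. It does not act on $y$. After changing $S'$ by a multiple of $rM$, we have $n'_y=n_y$ and $\theta'=\theta$. Then $|n'_x-n_x|\le4R$ for all $x$, so $n'_{y'}=n_{y'}$ and $|S'-S|<M$. Since $O$ commutes with the clock, $S'=S$. Thus $POP$ is diagonal in the vectors $\chi_{S,\theta}$.

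Fix $x_0\in I$. Since $O$ commutes with the shift, its matrix element between $n$ and $n'$ depends only on $u=(n_x-n_{x_0})_{x\in I}$, on $t=n'-n$, and on $\beta_{x_0}$. At most $M^{CL}$ such triples occur. The coefficient of a given triple in $\langle\chi_{S,\theta},O\chi_{S,\theta}\rangle$ is
\[
\sum_n\exp\bigl(-(|n_\perp|^2+|n_\perp+t|^2)/R\bigr),
\]
where $n$ has the given $S$, $u$ and $\beta_{x_0}$. We drop the restrictions on the oscillations of $n$ and $n+t$, at a cost $\mathcal O(\ep{-R/2})$. Then $n_\perp$ runs over a coset of the lattice with basis
\[
\delta_y-\delta_{y'},\qquad2\cdot1_I-2|I|\,\delta_y .
\]
This coset lies in the plane $\{v:\sum_xv_x=0,\ v|_I-u\text{ is constant}\}$, which does not depend on $S$ or $\theta$.

The two basis vectors have length at most $3L$. By Poisson summation, the sum equals the Gaussian integral over the plane, divided by the covolume, times $1+\mathcal O(\ep{-cR/L^2})$. The main term is at most $CR$ and is independent of $S,\theta$. Applying this to $O$ and to the identity gives \eqref{eq:POP}.
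\end{proof}

\subsubsection{A disc}
Consider the convex polygon with vertices $p_x=(x,x^2)$, $0\le x<L$. Its side $[p_x,p_{x+1}]$ represents the layer $x\in\bbZ_L$. We call all sides and diagonals \emph{chords}. They cut each other into \emph{segments}, and they cut the polygon into \emph{inner cells}. Outside side $x$ we attach a thin triangle $o_x$, called an \emph{outer cell}. The number $\nu$ of cells and the number of segments are at most $L^4$.

Give a segment $s$ of Euclidean length $|s|$ the weight $w(s)=\lceil L^{\kappa_1}|s|\rceil$. The crossing points have rational coordinates with polynomially bounded denominators. Hence a path between two vertices of the polygon that leaves their chord is longer than the chord by at least $L^{-C}$. We can therefore fix $\kappa_1$ so that every chord is the unique lightest path between its ends. The total weight $\overline w$ of all segments is polynomial in $L$.

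A \emph{region for} $X\subset\bbZ_L$ is a set $Z$ of cells whose outer cells are exactly the $o_x$ with $x\in X$. Its boundary $\partial Z$ is the set of segments separating a cell in $Z$ from a cell not in $Z$. The function $w(\partial Z)$ is submodular. So among the regions for $X$ that minimize it there is a largest one, which we denote by $\widehat X$.

We call a pair of disjoint sets $X,Y\subsetneq\bbZ_L$ \emph{admissible} if all their maximal intervals are at mutual distance at least $3$. Either set may be empty.

\begin{lemma}\label{lem:disc}
If $(X,Y)$ is admissible, then $\widehat X$ and $\widehat Y$ have no point in common, and $\partial\widehat X\cup\partial\widehat Y$ is a union of pairwise disjoint chords.
\end{lemma}

\begin{proof}
The map $Z\mapsto\partial Z$ is a bijection from the regions for $X$ to the sets of segments that have odd degree exactly at the ends of the intervals of $X$. A lightest such set is an edge-disjoint union of paths pairing these ends. Each path is a chord, since otherwise replacing it by the chord, modulo $2$, would lower the weight. No two of the chords cross, since they could be reconnected into two bent paths.

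Now $w(\partial(\widehat X\setminus\widehat Y))+w(\partial(\widehat Y\setminus\widehat X))\le w(\partial\widehat X)+w(\partial\widehat Y)$, so $\widehat X\setminus\widehat Y$ is also a minimizer for $X$. Its boundary lies in $\partial\widehat X\cup\partial\widehat Y$ and consists of chords joining ends of $X$. Distinct chords share no segment, so this boundary is contained in $\partial\widehat X$, and hence equal to it. Thus $\widehat X$ and $\widehat Y$ share no cell. A common point would be a crossing of a chord of $\partial\widehat X$ with one of $\partial\widehat Y$, and near it the two regions would overlap.
\end{proof}

These chords cut the disc into \emph{pieces}. Each piece is connected through segments and contains an outer cell. Its inner part is the convex hull of the sides of its outer cells.

\subsubsection{Gauging}
We couple $\psi$ to a flat $G$-gauge field on the disc, by a variant of the gauging map of \cite{Haegeman}. Form the graph whose vertices are the cells, with one oriented edge for each segment and one from each $o_x$ to $o_{x+1}$. Every edge carries a register $\ell^2(G)$. The register of a segment is assigned to an adjacent inner cell. The register of $(o_x,o_{x+1})$, the height at $x$ and the bit $\beta_x$ are assigned to $o_x$. The total dimension of all these registers is $\mathcal D\le\ep{CL^4\log L}$.

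For a $G$-valued function $g$ on the cells, let $(\mathrm dg)_{uv}=g_u^{-1}g_v$ and $\pi(g)=\bigotimes_x\pi_{\{x\}}(g_{o_x})$. Define the isometry
\[
J=|G|^{-(\nu-1)/2}\sum_{g:\ g_{o_0}=1}|\mathrm dg\rangle\otimes\pi(g)^{-1}.
\]

\begin{lemma}\label{lem:gauge}
Let $(X,Y)$ be admissible, and let $O,O'$ be contractions acting on the registers of $\widehat X$ and $\widehat Y$. Their covariance in the state $J\psi$ is at most $\ep{-2L}$ in modulus.
\end{lemma}

\begin{proof}
We first treat a single cut. Let $I$ be an interval with $|I|\le L-5$. The three disjoint chords that cut off $I$, $I^+$ and $(I^+)^+$ divide the cells into four connected sets $Z,N,N',Z'$, in this order. Suppose that $O$ acts on the registers of $Z$, and $O'$ on those of $Z'$. The situation is symmetric, so we may assume that $o_0\in N'\cup Z'$.

The operator $J^*O'OJ$ is a multiple of
\[
\sum_{g,g'}\pi(g')\,\langle\mathrm dg'|O'O|\mathrm dg\rangle\,\pi(g)^{-1}.
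\]
Neither operator acts on an edge inside the connected set $N\cup N'$. So in a nonzero term, $g'=kg$ on $N\cup N'$ for a single $k\in G$. On $Z\cup N$ write $g=h$ and $g'=kh'$. The sum over $h,h'$ then separates from all other variables, and
\[
J^*O'OJ=\Bigl(\sum_k\pi_{I^+}(k)\otimes O'_k\Bigr)\,\widetilde O,\qquad
\widetilde O=|G|^{-|Z\cup N|}\sum_{h'=h\text{ on }N}\pi(h')\langle\mathrm dh'|O|\mathrm dh\rangle\pi(h)^{-1}.
\]
Here the $O'_k$ act outside $I^+$ and depend only on $O'$. The operator $\widetilde O$ acts on $I$. It commutes with $\pi_I(G)$, as one sees by multiplying $h$ and $h'$ by a constant. Setting $O=1$ or $O'=1$ identifies the two factors as $J^*O'J$ and $J^*OJ$, so they are contractions. By Lemma~\ref{lem:heights}, the covariance is at most $\ep{-L^5}$.

Now take any family of at least two pieces of $\widehat X\cup\widehat Y$. Since the chords are disjoint, one member is separated from all the others by one of its own boundary chords. Let $I$ be the interval on its side of this chord. By admissibility and convexity, the other members lie in the corresponding set $Z'$. So the single-cut estimate splits off this member.

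By induction, the expectation of a product of contractions on the pieces factorizes up to $L\ep{-L^5}$. We expand $O$ and $O'$ in products of matrix units. The covariance is then at most $CL\mathcal D^2\ep{-L^5}\le\ep{-2L}$.
\end{proof}

\subsubsection{Hiding the disc}
Attach to each segment $s$ an index with $D^{w(s)}$ values. Attach to each inner cell a tensor with independent standard complex Gaussian entries. It has one index for each adjacent segment and one for the registers of the cell. Contract the segments between inner cells and multiply by $D^{-\overline w/2}$.

The result is a linear map $V$ from the registers of the inner cells to the indices of the sides. We extend it by the identity on the registers of the outer cells. From now on, layer $x$ holds the registers of $o_x$ and the index of side $x$.

\begin{lemma}\label{lem:network}
There are $D$ with $\log D\le L^C$, a realization of $V$, and linear maps $\mathcal E_X$ with the following properties. The map $\mathcal E_X$ sends operators on the layers $X$ to operators on the registers of $\widehat X$, and $\mathcal E_\emptyset(1)=1$. For all admissible $(X,Y)$ and all contractions $O,O'$ on the layers $X,Y$,
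\[
\norm{V^*OO'V-\mathcal E_X(O)\,\mathcal E_Y(O')}\le\ep{-2L}.
\]
\end{lemma}

The proof uses the expansion of moments in permutations from \cite{Hayden}, with the boundary conditions for realignment studied in \cite{MRW}. We need an estimate that allows degenerate minimal cuts and moments of growing order.

\begin{proof}
\emph{Step 1: Cutting the network.} Fix $(X,Y)$ and two product basis vectors $b,b'$ of all registers. Put $\alpha=\partial\widehat X$, $\gamma=\partial\widehat Y$ and $w_0=w(\alpha)+w(\gamma)$. We cut the network along $\alpha$ and $\gamma$.

The part in $\widehat X$ is a map $\Theta_b$ from the indices of $\alpha$ to the layers $X$. We include in it the factor $D^{-w(s)/2}$ for each segment with both cells in $\widehat X$. Likewise $\widehat Y$ gives $\Theta'_b$. The other cells, which we call \emph{middle cells}, give a vector $\varphi_b$ on $\alpha$, $\gamma$ and the remaining layers. It carries the rest of the normalization. Let $\varrho$ be the partial trace of $|\varphi_b\rangle\langle\varphi_{b'}|$ over those layers. Then
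\[
\langle b'|V^*OO'V|b\rangle=\Tr\bigl(\varrho\,(O_\alpha\otimes O'_\gamma)\bigr),\qquad
O_\alpha=\Theta_{b'}^*O\Theta_b,\quad O'_\gamma=\Theta'^{\,*}_{b'}O'\Theta'_b .
\]
The mean $\bbE\varrho$ is $D^{-w_0}$ times the identity if $b=b'$ on the middle cells, and it vanishes otherwise. We define $\mathcal E_X(O)$ by its matrix elements $\tr\,O_\alpha$, where $\tr$ is the normalized trace. Replacing $\varrho$ by $\bbE\varrho$ then gives exactly $\langle b'|\mathcal E_X(O)\mathcal E_Y(O')|b\rangle$.

Let $\Delta$ be the matrix with the entries of $D^{w_0/2}(\varrho-\bbE\varrho)$, with both $\alpha$-indices taken as the row index and both $\gamma$-indices as the column index. Write $\norm\Theta_4^4=\tr(\Theta^*\Theta)^2$. By H\"older's inequality, the error in the matrix element is at most
\begin{equation}\label{eq:error}
\norm\Delta\,\norm{\Theta_b}_4\norm{\Theta_{b'}}_4\norm{\Theta'_b}_4\norm{\Theta'_{b'}}_4 ,
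\end{equation}
whatever $O$ and $O'$ are. By Wick's theorem and the minimality of $\widehat X$,
\begin{equation}\label{eq:fourth}
\bbE\norm{\Theta_b}_4^4=\sum_{Z\subset\widehat X\text{ a region for }X}D^{w(\alpha)-w(\partial Z)}\le2^\nu .
\end{equation}

\emph{Step 2: Moments of $\Delta$.} Let $\delta$ be the transposition distance on the symmetric group $S_{2p}$. Put $\tau=(23)(45)\cdots(2p\;1)$ and $\tau'=(12)(34)\cdots(2p-1\;2p)$. Then $\delta(\tau,\mathrm{id})=\delta(\tau',\mathrm{id})=p$ and $\delta(\tau,\tau')=2p-2$. Wick's theorem gives
\begin{equation}\label{eq:wick}
\bbE\,\Tr(\Delta\Delta^*)^p\le\sum_\sigma D^{pw_0-H(\sigma)},\qquad H(\sigma)=\sum_{s=uv}w(s)\,\delta(\sigma_u,\sigma_v).
\end{equation}
Here $u,v$ are the two cells at the segment $s$, and $\sigma$ assigns a permutation to each cell. It equals $\tau$ on $\widehat X$, $\tau'$ on $\widehat Y$, and $\mathrm{id}$ on the outer middle cells. The labels $b,b'$ contribute only factors $0$ or $1$.

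By inclusion-exclusion, subtracting $\bbE\varrho$ removes exactly those $\sigma$ whose values on the middle cells have a common fixed point. We omit them from the sum. A permutation $\sigma_v$ moves at most $2\delta(\sigma_v,\mathrm{id})$ points. So in each remaining term, some middle cell $v_*$ has $\delta(\sigma_{v_*},\mathrm{id})\ge p/\nu$.

\emph{Step 3: The energy.} Let $H'=H(\sigma)-(p-1)w_0$, and put
\[
f(v)=\bigl(p-1-\delta(\sigma_v,\tau)\bigr)_+,\qquad f'(v)=\bigl(p-1-\delta(\sigma_v,\tau')\bigr)_+ .
\]
Let $m,m'$ be their maxima over the middle cells. The triangle inequality shows that $f$ and $f'$ have disjoint supports and that
\[
|f(u)-f(v)|+|f'(u)-f'(v)|\le\delta(\sigma_u,\sigma_v).
\]
For $1\le t\le p-1$, the set $\{f\ge t\}$ is a region for $X$ containing $\widehat X$. For $t\le m$ it is strictly larger than $\widehat X$, so its boundary has weight at least $w(\alpha)+1$. The same holds for $f'$. Summing over the levels gives
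\[
H'\ge m+m' .
\]
On the other hand, the segments in $\alpha\cup\gamma$ contribute at least $(p-1)w_0-(m+m')\overline w$ to $H$. By Lemma~\ref{lem:disc}, a path of middle cells joins $v_*$ to an outer middle cell, and it contributes at least $p/\nu$ more. So $H'\ge p/\nu-(m+m')\overline w$. The two bounds together yield
\[
H'\ge2\eta p,\qquad\eta=\frac1{2\nu(\overline w+1)} .
\]

\emph{Step 4: Choice of $D$.} Take $p=\overline w/\eta$. Every exponent in \eqref{eq:wick} is then at most $\overline w-2\eta p=-\eta p$. There are at most $((2p)!)^\nu$ terms, so $\bbE\norm\Delta\le(2p)^\nu D^{-\eta/2}$.

The matrix $\Delta$ is independent of the other factors in \eqref{eq:error}. By \eqref{eq:fourth}, the sum of \eqref{eq:error} over all $X,Y,b,b'$ has expectation at most $3^L\mathcal D^2(4p)^\nu D^{-\eta/2}$. This is below $\ep{-2L}$ for some $D$ with $\log D\le L^C$. We choose a realization for which the sum does not exceed its expectation.
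\end{proof}

\subsubsection{Adding the charge}
Let $\Phi=VJ\psi/\norm{VJ\psi}$. Lemma~\ref{lem:network}, with one or both sets empty, gives $\norm{V^*V-1}\le\ep{-2L}$ and $\norm{V^*OV-\mathcal E_X(O)}\le\ep{-2L}$. Two nonempty sets of layers at distance at least $3$ become admissible once their one-layer gaps are filled. By Lemmas~\ref{lem:gauge} and~\ref{lem:network}, contractions on such sets have covariance at most $C\ep{-2L}$ in $\Phi$.

Let $a:G\to\bbZ_M$ be the homomorphism defined by $g|n\rangle\propto|n+a(g)\rangle$. In $J\psi$, the height stored in layer $x$ is $\tilde n_x=n_x-a(g_{o_x})$. Let $m_x\in(-M/2,M/2]$ be the representative of
\[
\tilde n_{x+1}-\tilde n_x+a\bigl((\mathrm dg)_{o_xo_{x+1}}\bigr).
\]
This is a diagonal observable of the layers $x,x+1$, and it equals $n_{x+1}-n_x$ on every term of $J\psi$. The map $V$ does not touch these registers or the bits. Hence $\Phi$ is invariant under flipping all bits, and it is supported on configurations with
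\begin{equation}\label{eq:m}
\sum_xm_x=0,\qquad m_x\equiv\beta_{x+1}-\beta_x\pmod2 .
\end{equation}

Each layer of $\Phi$ fits into polynomially many qubits. If $W\ge L^{\kappa_0}$ with $\kappa_0$ large, we can store it in the neutral qubits of the corresponding layer of $\Lambda$, with $\beta_x$ at $z_x$.

We obtain $\Omega$ by filling in the charges coherently. The site $z_x$ receives $\beta_x(1-\beta_{x+1})$. The other sites of layer $x$ receive charges in $\{0,\pm1\}$ with sum $\lfloor m_x/2\rfloor$, by a fixed rule depending only on $m_x$. This is done by commuting controlled gates on consecutive layers. So the covariance bound $C\ep{-2L}$ holds in $\Omega$ whenever $d_1\ge5$, and $\Omega$ is clustering in the $x_1$-direction.

By \eqref{eq:m}, the charge of layer $x$ is $(m_x+\beta_x-\beta_{x+1})/2$, and $Q_\Lambda\Omega=0$. The map \eqref{eq:pump} sends $\beta_x(1-\beta_{x+1})$ to $(1-\beta_x)\beta_{x+1}$, which is the charge assigned to the flipped bits. Hence $U\Omega=\Omega$. Finally, $\langle\Omega,T_-\Omega\rangle=-\langle\Omega,\beta_0\Omega\rangle=-1/2$. This proves Theorem~\ref{thm:pure}(b).

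\section{Proof of Theorem~\ref{thm:main}}

As in \cite{BBDF}, we construct a phase $\chi(\phi)$ that rotates at the rate $\omega(T_-)$ and returns to $1$ at $\phi=2\pi$. There, the phase is an eigenvalue of a flux threading operator. Here it is a ratio of two string expectations, both of which may be small. It measures how one end of the string transforms under $U$, an idea familiar from string order in spin chains \cite{PG,PT}. Separating the two ends with the help of a third cut is analogous to Kotlarski's lemma \cite{Kotlarski}.

\subsection{Transport across other cuts}

Let $\Sigma_a$ be the set of sites within $L/100$ of $a$, and write $t=\omega(T_-)$.

\begin{lemma}\label{lem:cuts}
For $a\in\{0,L/8,L/4,L/2\}$ there are self-adjoint, polynomially bounded $T_a$, supported in $\Sigma_a$, such that
\[
T_0\approx T_-,\qquad U^*Q_{[a,b)}U-Q_{[a,b)}\approx T_a-T_b\quad(a<b),\qquad\omega(T_a)\approx t .
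\]
\end{lemma}

\begin{proof}
Let $D_X=U^*Q_XU-Q_X$. Let $\mathsf E_Y$ be the trace-preserving conditional expectation on the observables in $Y$, and put $T_a=\mathsf E_{\Sigma_a}(D_{[a,a+L/50)})$.

By (ii), $D_{[a,b)}=-D_{[b,a+L)}$. By (i), this operator is therefore supported in $\Sigma_a\cup\Sigma_b$ up to $\vsmall$. Each $D_{\{x\}}$ is traceless and, up to $\vsmall$, supported within distance $L/200$ of $x$. Hence
\[
D_{[a,b)}\approx\mathsf E_{\Sigma_a}(D_{[a,b)})-\mathsf E_{\Sigma_b}(D_{[b,a+L)})\approx T_a-T_b .
\]
By \eqref{eq:T}, $T_--T_0\approx-T_+-T_{L/2}$. The two sides have disjoint supports, so they are close to a real constant. We add this constant to all $T_a$. Finally, (iii) gives $\omega(D_{[a,b)})\approx0$.
\end{proof}

\subsection{Factorization of strings}

Let $I=[0,L/4)$ and
\[
F(A,B)=\omega\bigl(AB\,\ep{\iu\phi Q_I}\bigr).
\]
Clustering does not apply directly to $F$, because the string joins $A$ to $B$. Instead we use (iv). With $N=\omega(Q_\Lambda)$, it gives
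\begin{equation}\label{eq:sharp}
\omega(O\,\ep{\iu\phi Q_\Lambda})\approx\ep{\iu\phi N}\omega(O).
\end{equation}

\begin{lemma}\label{lem:rank}
\emph{(a)} Let $L/16\le s\le5L/32$. If $A_1,A_2$ are supported in $[-L/16,s)$ and $B_1,B_2$ in $[s+L/32,5L/16)$, then
\[
F(A_1,B_1)F(A_2,B_2)\approx F(A_1,B_2)F(A_2,B_1).
\]

\emph{(b)} If $A,B$ are supported within $L/20$ of $0$ and $L/4$, then $F(AT_{L/8},B)\approx t\,F(A,B)$.
\end{lemma}

\begin{proof}
(a) Let $A',B'$ be given by (vi) for $I'=[L/2,3L/4)$, and put $F'=\omega(A'B'\ep{\iu\phi Q_{I'}})$. We evaluate $\omega(ABA'B'\ep{\iu\phi(Q_I+Q_{I'})})$ in two ways. By (v), it is close to $F(A,B)F'$. Alternatively, we move the strings to the complement of $I\cup I'$ by \eqref{eq:sharp}, and apply (v) afterwards. This gives
\[
F(A,B)\,F'\approx\ep{\iu\phi N}\,\omega\bigl(B'A\,\ep{-\iu\phi Q_{[3L/4,L)}}\bigr)\;\omega\bigl(BA'\,\ep{-\iu\phi Q_{[L/4,L/2)}}\bigr).
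\]
The right side is a function of $A$ times a function of $B$. Since $|F'|\ge L^{-\kappa}$, the claim follows.

(b) We move the string to $\Lambda\setminus I$ by \eqref{eq:sharp}, split off $T_{L/8}$ by (v), and move the string back.
\end{proof}

\subsection{The phase $\chi(\phi)$}

Let $A,B$ be contractions supported within $L/32$ of $0$ and $L/4$. We call the pair \emph{good at $\phi$} if $|F(A,B)|\ge L^{-\kappa}/2$. By (i), there are $A^U\approx U^*AU$ and $B^U\approx U^*BU$ supported within $L/20$ of the same cuts. We take $1^U=1$. The unitaries
\[
V_-=\ep{\iu\phi(Q_I+T_0)}\ep{-\iu\phi Q_I},\qquad V_+=\ep{\iu\phi(Q_I-T_{L/4})}\ep{-\iu\phi Q_I}
\]
are supported in $\Sigma_0$ and $\Sigma_{L/4}$. By Lemma~\ref{lem:cuts}, $U^*\ep{\iu\phi Q_I}U\approx V_-V_+\ep{\iu\phi Q_I}$. With $\widetilde A=A^UV_-$ and $\widetilde B=B^UV_+$, the invariance (iii) becomes
\begin{equation}\label{eq:inv}
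F(\widetilde A,\widetilde B)\approx F(A,B).
\end{equation}
For a good pair, we transform only the left end and define
\[
\chi_{A,B}(\phi)=\frac{F(\widetilde A,B)}{F(A,B)} .
\]

\begin{lemma}\label{lem:indep}
If $(A_1,B_1)$ and $(A_2,B_2)$ are good at $\phi$, then $\chi_{A_1,B_1}(\phi)\approx\chi_{A_2,B_2}(\phi)$.
\end{lemma}

\begin{proof}
We use \eqref{eq:inv} and Lemma~\ref{lem:rank}(a) in turn:
\begin{align*}
F(\widetilde A_1,B_1)F(A_2,B_2)&\approx F(\widetilde A_1,B_1)F(\widetilde A_2,\widetilde B_2)\approx F(\widetilde A_2,B_1)F(\widetilde A_1,\widetilde B_2)\\
&\approx F(\widetilde A_2,B_1)F(A_1,B_2)\approx F(\widetilde A_2,B_2)F(A_1,B_1).
\end{align*}
It remains to divide by $F(A_1,B_1)F(A_2,B_2)$.
\end{proof}

\begin{lemma}\label{lem:ode}
If a fixed pair $(A,B)$ is good on an interval of angles, then $\chi_{A,B}'\approx\iu t\,\chi_{A,B}$ on that interval.
\end{lemma}

\begin{proof}
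Let $f=F(A,B)$ and $\tilde f=F(\widetilde A,B)=\omega(A^UB\,\ep{\iu\phi(Q_I+T_0)})$. Split $Q_I=Q_l+Q_r$, with $Q_l=Q_{[0,L/8)}$, and put
\[
A^\sharp=A^U(Q_l+T_0-T_{L/8})V_- .
\]
Differentiating in $\phi$ gives
\begin{align*}
-\iu f'&=F(AQ_l,B)+F(A,BQ_r),\\
-\iu\tilde f'&=F(A^\sharp,B)+F(\widetilde A,BQ_r)+F(\widetilde AT_{L/8},B).
\end{align*}
By Lemma~\ref{lem:cuts}, $A^\sharp\approx U^*AQ_lU\,V_-$. As in \eqref{eq:inv}, it follows that $F(A^\sharp,\widetilde B)\approx F(AQ_l,B)$. Lemma~\ref{lem:rank}(a) with $s=5L/32$ now yields
\[
F(A^\sharp,B)\,f\approx F(A^\sharp,B)F(\widetilde A,\widetilde B)\approx\tilde f\,F(A^\sharp,\widetilde B)\approx\tilde f\,F(AQ_l,B).
\]
With $s=L/16$ it yields $F(\widetilde A,BQ_r)\,f\approx\tilde f\,F(A,BQ_r)$. By Lemma~\ref{lem:rank}(b), $F(\widetilde AT_{L/8},B)\approx t\tilde f$. Altogether,
\[
-\iu(\tilde f'f-\tilde ff')\approx t\,\tilde ff ,
\]
and we divide by $f^2$.
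\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Divide $[0,2\pi]$ into polynomially many intervals of length at most $L^{-\kappa}/(2\norm{Q_I}+2)$. Since $|\partial_\phi F(A,B)|\le\norm{Q_I}$, Assumption (vi) provides for each interval a pair that is good throughout it.

By Lemma~\ref{lem:ode}, $\ep{-\iu t\phi}\chi_{A,B}(\phi)$ is constant on each interval up to $\vsmall$. By Lemma~\ref{lem:indep}, these constants agree at common endpoints. The pair $(1,1)$ is good at $\phi=0$ and at $\phi=2\pi$, because $\ep{2\pi\iu Q_I}=1$. Adding the polynomially many errors, we obtain
\[
\chi_{1,1}(2\pi)\approx\ep{2\pi\iu t}\chi_{1,1}(0)=\ep{2\pi\iu t}.
\]
On the other hand, $Q_\Gamma-Q_I$ has integer spectrum and commutes with $Q_I+T_0$. By \eqref{eq:T},
\[
\chi_{1,1}(2\pi)=\omega\bigl(\ep{2\pi\iu(Q_I+T_0)}\bigr)\approx\omega\bigl(\ep{2\pi\iu(Q_\Gamma+T_-)}\bigr)\approx1 .
\]
Hence $\ep{2\pi\iu t}\approx1$, that is, $\dist(\omega(T_-),\bbZ)=\vsmall$. \qed

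\begin{thebibliography}{99}

\bibitem{AGL} M.~Aizenman, S.~Goldstein and J.~L.~Lebowitz, Bounded fluctuations and translation symmetry breaking in one-dimensional particle systems, \emph{J. Stat. Phys.} 103 (2001).

\bibitem{BBDF} S.~Bachmann, A.~Bols, W.~De Roeck and M.~Fraas, A many-body index for quantum charge transport, \emph{Commun. Math. Phys.} 375 (2020), arXiv:1810.07351.

\bibitem{BBDF2} S.~Bachmann, A.~Bols, W.~De Roeck and M.~Fraas, Rational indices for quantum ground state sectors, \emph{J. Math. Phys.} 62 (2021), arXiv:2001.06458.

\bibitem{BST} S.~Bachmann, J.~Shapiro and C.~Tauber, The index of a pair of pure states and the interacting integer quantum Hall effect, preprint (2025).

\bibitem{BH} F.~G.~S.~L.~Brand\~ao and M.~Horodecki, Exponential decay of correlations implies area law, \emph{Commun. Math. Phys.} 333 (2015), arXiv:1206.2947.

\bibitem{BDL} D.~Buchholz, S.~Doplicher and R.~Longo, On Noether's theorem in quantum field theory, \emph{Ann. Phys.} 170 (1986).

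\bibitem{DT} T.~A.~DeGrand and D.~Toussaint, Topological excitations and Monte Carlo simulation of Abelian gauge theory, \emph{Phys. Rev. D} 22 (1980).

\bibitem{Drouot} A.~Drouot, Fractional Hall conductance in quantum spin systems, arXiv:2612.10740.

\bibitem{GL} S.~Ghosh and J.~L.~Lebowitz, Number rigidity in superhomogeneous random point fields, \emph{J. Stat. Phys.} 166 (2017).

\bibitem{GW} L.~Gioia and C.~Wang, Non-zero momentum requires long-range entanglement, arXiv:2112.06946.

\bibitem{Haegeman} J.~Haegeman, K.~Van Acoleyen, N.~Schuch, J.~I.~Cirac and F.~Verstraete, Gauging quantum states: from global to local symmetries in many-body systems, \emph{Phys. Rev. X} 5 (2015).

\bibitem{Hastings} M.~B.~Hastings, Random MERA states and the tightness of the Brandao-Horodecki entropy bound, arXiv:1505.06468.

\bibitem{Hayden} P.~Hayden, S.~Nezami, X.-L.~Qi, N.~Thomas, M.~Walter and Z.~Yang, Holographic duality from random tensor networks, arXiv:1601.01694.

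\bibitem{Heinrich} L.~Heinrich, A method for the derivation of limit theorems for sums of $m$-dependent random variables, \emph{Z. Wahrsch. Verw. Gebiete} 60 (1982), 501--515.

\bibitem{KS} A.~Kapustin and N.~Sopenko, Hall conductance and the statistics of flux insertions in gapped interacting lattice systems, arXiv:2006.14151.

\bibitem{Kotlarski} I.~Kotlarski, On characterizing the gamma and the normal distribution, \emph{Pacific J. Math.} 20 (1967).

\bibitem{LSM} E.~Lieb, T.~Schultz and D.~Mattis, Two soluble models of an antiferromagnetic chain, \emph{Ann. Phys.} 16 (1961).

\bibitem{LYE} R.~Liu, J.~Yi and D.~V.~Else, A local description of strong symmetries and strong-to-weak symmetry breaking in quantum many-body systems, arXiv:2605.28925.

\bibitem{MRW} A.~Milekhin, P.~Rath and W.~Weng, Computable cross norm in tensor networks and holography, arXiv:2212.11978.

\bibitem{PS} Y.~Peres and A.~Sly, Rigidity and tolerance for perturbed lattices, arXiv:1409.4490.

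\bibitem{PG} D.~P\'erez-Garc\'ia, M.~M.~Wolf, M.~Sanz, F.~Verstraete and J.~I.~Cirac, String order and symmetries in quantum spin lattices, \emph{Phys. Rev. Lett.} 100 (2008).

\bibitem{PT} F.~Pollmann and A.~M.~Turner, Detection of symmetry-protected topological phases in one dimension, \emph{Phys. Rev. B} 86 (2012).

\bibitem{Uhlmann} A.~Uhlmann, The ``transition probability'' in the state space of a $*$-algebra, \emph{Rep. Math. Phys.} 9 (1976).

\end{thebibliography}

\end{document}
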